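\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\AA{{\cal A}}\def\HH{{\cal H}}\def\KK{{\cal K}}\def\PP{{\cal P}}
\def\QQ{{\cal Q}}\def\RR{{\cal R}}\def\SS{{\cal S}}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Limits and removal for quantum decorated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We develop dense graph limit theory for graphs whose edges carry
quantum systems in an arbitrary entangled state. The limit objects
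are 2-variable functions whose values are states of a single edge,
which gives a quantum Aldous--Hoover theorem. Our main result is a
removal lemma: a state that nearly satisfies a permutation invariant
family of local linear constraints, commuting or not, is close in
quantum edit distance to a state that satisfies them exactly. The
repair needs one copy of the state and no knowledge of it. We
characterize the properties testable with one-sided error, and find
the exponential growth rate of the solution space; for qubits its
dimension is $2^{(1-1/r+o(1))\binom n2}$. A classical consequence is
that a random graph which is nearly invariant under a local rewiring
rule is close to an exactly invariant one.
\end{abstract}

\section{Introduction}

A limit theory for large structures starts from a way of sampling
them, and then faces two questions. What are the limit objects? And
what does a sample say about the structure as a whole? For dense
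graphs the first question is answered by graphons \cite{LSz1}. The
basic answer to the second is the removal lemma, in the general form
due to Alon and Shapira \cite{AS}: if almost all samples have a
hereditary property, then the graph acquires the property after a
small fraction of its edges is changed.

Lov\'asz and Szegedy \cite{LSz2} constructed limit objects for graphs
whose edges are labeled by points of a compact space. Their theory has
been extended to Polish spaces \cite{ADW} and to Banach spaces
\cite{KKLS,Ots}. In all these settings each edge has a label of its
own. The compact space enters \cite{LSz2} through its algebra of
continuous functions, and we ask what happens when this algebra is
replaced by a noncommutative one. Then each edge is a quantum system,
and the edges have a joint state which need not come from any
labeling, even a random one. Such systems have been proposed as models
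of quantum geometry \cite{KMS}.

Neither question has an obvious answer here. If the systems sit on the
integers and we sample intervals, then entanglement survives in the
limit. If they sit on the nodes of a complete graph, it disappears, by
the quantum de Finetti theorem \cite{Sto,HM}. We show that it also
disappears when they sit on the edges. The large graph itself may
nevertheless be far from every unentangled state
(Example~\ref{EXA:BELL}). So a removal lemma cannot start by replacing
the state with a classical one. It also has to enforce constraints
that do not commute, on an object that is damaged by being read.

We prove such a removal lemma for every hereditary family of
subspaces (Theorem~\ref{THM:REMOVAL}). We also extend the counting
theorem of Alekseev \cite{Ale} and Bollob\'as and Thomason \cite{BT},
and the large deviation theorem of Chatterjee and Varadhan \cite{CV}
for densities in a uniform random graph. Noncommuting constraints
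arise in classical problems too, as Corollary~\ref{COR:MOVES} shows.

The link to the classical theory is a conditioning argument whose
ideas are known. Conditioning on a few variables to remove
correlations is used in \cite{RT}, and Brand\~ao and Harrow \cite{BH}
used it to approximate ground energies by product states. Conditioning
on all edges at some spare nodes comes from the theory of exchangeable
arrays \cite{Aus}, and the passage from quantum to classical de
Finetti theorems through a spanning measurement comes from \cite{CFS}.
What we add is the step from this approximate local description to an
exact global repair of an unknown state. We use the classical
Aldous--Hoover and testability theorems as tools. We obtain no
explicit constants, and no improvement of the classical removal
bounds.

\section{Overview of results}

\subsection{Decorated graphs and states}

Let $E_n$ be the set of 2-element subsets of $[n]$, and put
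$N=|E_n|=\binom n2$. Fix a separable unital $C^*$-algebra $\AA$. Its
state space $\KK$ is compact and metrizable in the weak$^*$ topology.
Let $\AA_n$ be the minimal tensor product of copies of $\AA$ indexed
by $E_n$. A {\it quantum decorated graph} on $n$ nodes is a state
$\omega$ on $\AA_n$.

A $\KK$-decorated graph $G\in\KK^{E_n}$ gives the {\it product state}
$\bigotimes_eG(e)$, and we identify the two. Mixtures of product
states are called {\it separable}. If $\AA=C(X)$ is commutative, then
a state on $\AA_n$ is a random $X$-decorated graph.

When $\AA$ is the algebra of $d\times d$ matrices, we identify states
with density matrices on $\HH_n=(\C^d)^{\otimes E_n}$. The {\it
support} of a density matrix is its range. For $d=2$, the standard
basis vectors $|G\rangle$ of $\HH_n$ are indexed by the simple graphs
on $[n]$.

\subsection{Sampling and convergence}

An injection $\phi:[k]\to[n]$ places each $b\in\AA_k$ on the
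corresponding edges of $[n]$; call the result $b_\phi\in\AA_n$. The
{\it density} of $b$ in $\omega$ is
\[
t(b,\omega)=\E_\phi\,\omega(b_\phi),
\]
where $\phi$ is a uniform random injection. The state
$\omega^{(k)}=t(\cdot,\omega)$ on $\AA_k$ is the {\it $k$-sample} of
$\omega$.

\begin{definition}
A sequence of quantum decorated graphs $\omega_n$, with number of
nodes tending to infinity, is {\it convergent} if $t(b,\omega_n)$
converges for every $k$ and every $b\in\AA_k$.
\end{definition}

It suffices to check elementary tensors $b=\bigotimes_eF_e$, since
they span a dense subspace. For commutative $\AA$ these give the
injective version of the homomorphism densities in \cite{LSz2}. By
separability of $\AA$, every such sequence has a convergent
subsequence.

\subsection{Limit objects}

An {\it $\AA$-graphon} is a symmetric Borel function
$W:[0,1]^2\to\KK$. It defines states and densities by
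\[
\omega_{W,k}=\int_{[0,1]^k}\bigotimes_{ij\in E_k}W(x_i,x_j)\,dx,
\qquad t(b,W)=\omega_{W,k}(b).
\]
The $k$-sample of $\omega_{W,n}$ is $\omega_{W,k}$, so every
$\AA$-graphon occurs as a limit. A {\it random $\AA$-graphon} is a
jointly Borel family $(W_u:~u\in[0,1])$ of $\AA$-graphons.

\begin{theorem}\label{THM:LIMIT}
For every convergent sequence $(\omega_n)$ there is a random
$\AA$-graphon such that
\[
t(b,\omega_n)\to\int_0^1t(b,W_u)\,du\qquad(k\ge2,~b\in\AA_k).
\]
One can take $W_u$ independent of $u$ if and only if the limiting
densities are multiplicative over tensor products on disjoint node
sets.
\end{theorem}

In particular, every state on the infinite tensor product over the
edges of the complete graph on $\N$ that is invariant under finite
permutations of $\N$ is a mixture of the states defined by
$\AA$-graphons. (Apply the theorem to its restrictions.)

\subsection{Removal}

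In the rest of this section $\AA$ is the algebra of $d\times d$
matrices.

\begin{definition}
A {\it hereditary property} is a sequence $\QQ$ of nonzero subspaces
$\QQ_n\subseteq\HH_n$, invariant under permutations of the nodes, with
$\QQ_{n+1}\subseteq\QQ_n\otimes(\C^d)^{\otimes n}$. A state {\it has}
the property if its support lies in $\QQ_n$.
\end{definition}

Let $\Pi_k$ be the orthogonal projection onto $\QQ_k$. The natural
test samples $k$ nodes and measures $\Pi_k$. It rejects $\rho$ with
probability
\[
\beta_k(\rho)=t(1-\Pi_k,\rho),
\]
which is nondecreasing in $k$.

The role of edit distance is played by the quantum Wasserstein
distance of De Palma, Marvian, Trevisan and Lloyd \cite{DMTL}:
\[
d_1(\rho,\sigma)=\frac1{2N}\min\Bigl\{\sum_{e\in E_n}\|X_e\|_1:~
\rho-\sigma=\sum_eX_e,~X_e=X_e^*,~\tr_eX_e=0\Bigr\}.
\]
Here $\|\cdot\|_1$ is the trace norm and $\tr_e$ is the partial trace
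over $e$. This distance comes from a norm. For diagonal states, that
is, for random edge-colorings, it is the least expected fraction of
differing edges in a coupling \cite{DMTL}.

Our repairs have a special form. A {\it template} for $\QQ_n$ is a
family of nonzero subspaces $T_e\subseteq\C^d$ $(e\in E_n)$ with
$\bigotimes_eT_e\subseteq\QQ_n$. A {\it simple repair of order $s$} is
the following channel. Measure, one by one, the edges meeting a fixed
set of at most $s$ nodes, and select a template according to the
outcomes. On every other edge $e$ measure only the projection onto
$T_e$. Finally, reset the edges of the first kind, and those not found
in $T_e$, to the maximally mixed state on $T_e$. A {\it repair of
order $s$} is a finite convex combination of simple ones. Its output
always has the property.

\begin{theorem}[Removal lemma]\label{THM:REMOVAL}
For every hereditary property $\QQ$ and every $\eps>0$ there are
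$k,s\in\N$ and $\delta>0$ such that the following holds. For every
$n\ge k$ there is a repair $\RR_n$ of order $s$ such that every state
$\rho$ on $\HH_n$ with $\beta_k(\rho)\le\delta$ satisfies
\[
d_1(\rho,\RR_n\rho)\le\eps.
\]
\end{theorem}

Note that $\RR_n$ does not depend on $\rho$. For a single constraint
we get a more familiar statement.

\begin{corollary}\label{COR:LOCAL}
For every positive semidefinite $P\in\AA_m$ and every $\eps>0$ there
are $\delta>0$ and $n_0$ such that if $n\ge n_0$ and
$t(P,\rho)\le\delta$, then there is a state $\sigma$ with
$d_1(\rho,\sigma)\le\eps$ and $P_\phi\sigma=0$ for all $\phi$.
\end{corollary}

The theorem also determines what can be tested. Let $\SS_n$ be
arbitrary sets of states on $\HH_n$, nonempty for infinitely many $n$.
Call $\SS$ {\it testable with one-sided error} if for every $\eps>0$
there are $k$, $\delta>0$ and $R\in\AA_k$ with $0\le R\le1$ such that,
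for $n\ge k$, we have $t(R,\rho)=0$ if $\rho\in\SS_n$, and
$t(R,\rho)\ge\delta$ if no member of $\SS_n$ is within $\eps$ of
$\rho$. The {\it hull} of $\SS$ is the hereditary property in which
$\QQ_k$ is spanned by the supports of the samples $\rho^{(k)}$, where
$\rho\in\SS_n$ and $n\ge k$.

\begin{corollary}\label{COR:TEST}
$\SS$ is testable with one-sided error if and only if, for every
$\eps>0$ and all large $n$, every state on $\HH_n$ supported on the
hull is within $\eps$ of a member of $\SS_n$.
\end{corollary}

The next consequence concerns ordinary random graphs. A {\it local
move} is a permutation $\tau$ of the set of simple graphs on $[m]$.
For an injection $\phi:[m]\to[n]$, let $\tau_\phi$ act on graphs on
$[n]$ by applying $\tau$ to the subgraph induced by the image of
$\phi$.

\begin{corollary}\label{COR:MOVES}
For every local move $\tau$ and every $\eps>0$ there are $\delta>0$
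and $n_0$ with the following property. If $n\ge n_0$ and a
distribution $\mu$ on graphs on $[n]$ satisfies
$\E_\phi\|\mu-\tau_\phi\mu\|_1\le\delta$, then $\mu$ can be coupled
with a distribution invariant under every $\tau_\phi$ so that the two
graphs differ in at most $\eps N$ edges on average.
\end{corollary}

\subsection{Counting}

Let $S(\rho)=-\tr\rho\log\rho$, and put $\Ent(W)=\int
S(W(x,y))\,dx\,dy$. We say that $W$ has the property $\QQ$ if all the
states $\omega_{W,k}$ have it.

For $d=2$, let $r(\QQ)$ be the supremum of the integers $r$ for which
there are unit vectors $v_1,\dots,v_r\in\C^2$ with the following
property: for every $n$ and every partition of $[n]$ into $r$ possibly
empty classes, putting $\C v_i$ on the edges inside class $i$ and
$\C^2$ on all other edges gives a template for $\QQ_n$.

\begin{theorem}\label{THM:COUNT}
For every hereditary property,
\[
\lim_{n\to\infty}\frac{\log\dim\QQ_n}{N}=\max\{\Ent(W):~W\text{ has
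the property }\QQ\}.
\]
If $d=2$, then $1\le r(\QQ)\le\infty$ and
$\dim\QQ_n=2^{(1-1/r(\QQ)+o(1))N}$.
\end{theorem}

The entropy formula for classical properties is in \cite{HJS,FOU}.
There is a similar result for the whole spectrum of a density. For
self-adjoint $h\in\AA_m$, put $\hat h_n=\E_\phi h_\phi$, and let
$\nu_n(I)$ be the number of eigenvalues of $\hat h_n$ in
$I\subseteq\R$, with multiplicity.

\begin{theorem}\label{THM:SPEC}
Let $J(I)=\sup\{\Ent(W):~t(h,W)\in I\}$. Then
\[
\limsup_{n\to\infty}\frac{\log\nu_n(I)}N\le J(I)\quad(I\text{
closed}),\qquad \liminf_{n\to\infty}\frac{\log\nu_n(I)}N\ge
J(I)\quad(I\text{ open}).
\]
\end{theorem}

By Varadhan's lemma, $N^{-1}\log\tr\exp(N\hat h_n)$ tends to
$\sup_W\,(t(h,W)+\Ent(W))$. This is the quantum form of the formula of
Chatterjee and Diaconis \cite{CD} for exponential random graphs.

\subsection{Examples}

\begin{example}[Forbidden patterns]
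Label the edges of $K_m$ by unit vectors $w_{ij}\in\C^2$, let $P$ be
the projection onto $\bigotimes w_{ij}$, and let
$\QQ_n=\bigcap_\phi\ker P_\phi$. If the labels are standard basis
vectors, then $\QQ_n$ is spanned by the graphs avoiding one induced
subgraph, and Corollary~\ref{COR:LOCAL} contains the induced removal
lemma. For general labels the projections $P_\phi$ do not commute.
Vectors $v_1,\dots,v_r$ witness $r(\QQ)\ge r$ exactly when every map
$c:[m]\to[r]$ has an edge $ij$ with $c(i)=c(j)$ and $w_{ij}\perp
v_{c(i)}$.
\end{example}

\begin{example}[Switching]
Let $m=4$, and let $\tau$ interchange the configuration in which
$12,34$ are edges and $13,24$ are not with the opposite configuration,
changing nothing else. The orbits of these moves are the sets of
graphs with a given degree sequence \cite{Hak}. So a large random
graph whose distribution is hardly changed by one random switch is
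close in edit distance to a mixture of uniform random graphs with
prescribed degrees.
\end{example}

\begin{example}[Invisible entanglement]\label{EXA:BELL}
Let $d=2$ and let $N$ be even. Split $E_n$ into pairs, and let
$\rho_n$ put each pair in the state $(|00\rangle+|11\rangle)/\sqrt2$.
A $k$-sample contains a whole pair with probability $O(k^3/n)$, so
$\rho_n$ converges to the constant, maximally mixed graphon. Let $H$
be the sum over the pairs of the projection orthogonal to this vector.
Then $\tr H\rho_n=0$, while $\tr H\sigma\ge N/4$ for separable
$\sigma$. Since $|\tr HX_e|\le\|X_e\|_1/2$ whenever $X_e$ is
self-adjoint and $\tr_eX_e=0$, we get $d_1(\rho_n,\sigma)\ge1/4$. Thus
separability is inherited by induced subgraphs but is not testable.
Theorem~\ref{THM:REMOVAL} does not extend from subspaces to convex
sets of states.
\end{example}

\section{Tools and proofs}

\subsection{Measuring the edges at a few nodes}

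Here $\AA$ is again arbitrary. A {\it measurement} is a family
$M_1,\dots,M_q$ of positive elements of $\AA$ with sum $1$. Any
self-adjoint $a_1,\dots,a_\ell$ of norm at most $1$ lie in the span of
the measurement
\begin{equation}\label{EQ:MEAS}
\frac{1\pm a_1}{2\ell},~\dots,~\frac{1\pm a_\ell}{2\ell}.
\end{equation}

Measuring every edge of a state $\omega$ on $\AA_n$ gives a random
coloring $X\in[q]^{E_n}$, with $\Pr(X=x)=\omega(\bigotimes_eM_{x_e})$.
For $Z\subseteq[n]$, let $X_Z$ be its restriction to the edges that
meet $Z$. For a possible value $\xi$ of $X_Z$, put
$M_\xi=\bigotimes_eM_{\xi_e}$, and define a state on the remaining
edges by
\[
\omega^\xi(a)=\omega(M_\xi\otimes a)/\Pr(X_Z=\xi).
\]
Measuring $\omega^\xi$ gives the conditional distribution of the rest
of $X$. The average of $\omega^\xi$ is the restriction of $\omega$.
Define a $\KK$-decorated graph $G_{Z,\xi}$ by labeling each edge
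disjoint from $Z$ with its marginal in $\omega^\xi$, and the other
edges with some fixed element of $\KK$.

\begin{lemma}\label{LEM:PIN}
For every measurement, $k\ge3$ and $\theta>0$ there are $s$ and $n_0$
such that for $n\ge n_0$ there is a random set $Z\subseteq[n]$ with
$|Z|\le s$ and the following property. For every state $\omega$ on
$\AA_n$, and every $b$ of norm at most $1$ in the span of the products
$\bigotimes_{e\in E_k}M_{x_e}$,
\[
\bigl|t(b,\omega)-\E_{Z,\xi}\,t(b,G_{Z,\xi})\bigr|\le\theta,
\]
where, given $Z$, the outcome $\xi$ has the distribution of $X_Z$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer, $s=L(k-2)$ and $n\ge s+k$. Write $H$ for
Shannon entropy. For $0\le j\le L$, let $h_j$ be the average of
$H(X_e\mid X_Z)$ over all sets $Z$ of size $j(k-2)$ and all edges $e$
disjoint from $Z$. Then $0\le h_j\le\log q$.

Choose $j\in\{0,\dots,L-1\}$, then a set $Z$ of size $j(k-2)$, and
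then an injection $\phi:[k]\to[n]\setminus Z$, all uniformly. Let $U$
be the image of $\phi$, and put
\[
D(Z,U)=\sum_{e\subseteq U}H(X_e\mid X_Z)-H\bigl((X_e)_{e\subseteq
U}\mid X_Z\bigr).
\]
Every edge inside $U$ other than $e$ meets $U\setminus e$. Hence, by
the chain rule,
\[
D(Z,U)\le\sum_{e\subseteq U}\bigl(H(X_e\mid X_Z)-H(X_e\mid
X_{Z\cup(U\setminus e)})\bigr).
\]
Given $j$, the right side has expectation $\binom k2(h_j-h_{j+1})$.
Therefore $\E D(Z,U)\le\binom k2(\log q)/L$.

By finite dimensionality, there is a constant $c$, depending only on
$k$ and the measurement, such that each $b$ in the statement can be
written as $\sum_x\alpha(x)\bigotimes_eM_{x_e}$ with $|\alpha(x)|\le
c$. Consequently $|\omega^\xi(b_\phi)-G_{Z,\xi}(b_\phi)|$ is at most
$c$ times the $\ell_1$-distance between the conditional distribution
of $(X_e)_{e\subseteq U}$ and the product of its marginals. The
relative entropy of these two distributions, averaged over $\xi$, is
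$D(Z,U)$. So the inequalities of Pinsker and Jensen give
\[
\E\,|\omega^\xi(b_\phi)-G_{Z,\xi}(b_\phi)|\le ck\sqrt{(\log q)/L}.
\]
Unconditionally $\phi$ is a uniform injection, and so
$\E\,\omega^\xi(b_\phi)=t(b,\omega)$. A uniform injection meets a
given $Z$ with probability at most $ks/n$, and so
$\E\,G_{Z,\xi}(b_\phi)$ differs from $\E\,t(b,G_{Z,\xi})$ by at most
$2ks/n$. Choose $L$ and then $n_0$ large enough.
\end{proof}

\subsection{Construction of the limit}

We use the Aldous--Hoover theorem \cite{Ald,Hoo,Kal} in the following
form. A random array $(Y_{ij})$, indexed by the 2-element subsets of
$\N$, with values in a compact metric space and with permutation
invariant distribution, has the distribution of
$(f(u,x_i,x_j,z_{ij}))$. Here $f$ is Borel and symmetric in its middle
arguments, and $u,x_i,z_{ij}$ are independent and uniform in $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{THM:LIMIT}]
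Let $a_1,a_2,\dots$ be dense among the self-adjoint elements of norm
at most $1$. For each $\ell\ge3$, apply Lemma~\ref{LEM:PIN} with the
measurement \eqref{EQ:MEAS}, $k=\ell$ and $\theta=1/\ell$ to a
sufficiently late member $\omega_{n_\ell}$ of the sequence. This gives
random $\KK$-decorated graphs $G_\ell$ such that
\begin{equation}\label{EQ:APPROX}
t(b,\omega_{n_\ell})-\E\,t(b,G_\ell)\to0
\end{equation}
for every fixed $b=\bigotimes_{e\in E_k}a_{i_e}$. (To regard $b$ as an
element of $\AA_\ell$, put $1$ on the additional edges.)

The subgraph of $G_\ell$ on $k$ random distinct nodes is a random
element of the compact space $\KK^{E_k}$. Along a subsequence, its
distribution converges weakly for every $k$. The limits are consistent
and permutation invariant, so they define an array as above. With the
corresponding $f$, define states by
\[
W_u(x,y)(a)=\int_0^1f(u,x,y,z)(a)\,dz.
\]
For $b$ as in \eqref{EQ:APPROX}, the function
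$G\mapsto\prod_eG(e)(a_{i_e})$ is continuous on $\KK^{E_k}$. Since the
$z_{ij}$ are independent, $\E\,t(b,G_\ell)$ tends to $\int
t(b,W_u)\,du$. Such elements $b$ span a dense subspace of $\AA_k$, and
the original sequence is convergent. This proves the first assertion.

Densities in one graphon are multiplicative. Conversely, suppose that
the limiting densities are multiplicative. For self-adjoint $b$ this
gives $\int t(b,W_u)^2\,du=(\int t(b,W_u)\,du)^2$, so $t(b,W_u)$ is
almost surely constant. Using a countable dense set of elements $b$,
we see that almost every $W_u$ represents the limit by itself.
\end{proof}

\subsection{Removal for product states}

From now on $\AA$ is the algebra of $d\times d$ matrices, and we fix a
measurement that spans $\AA$. Then Lemma~\ref{LEM:PIN} applies to all
$b\in\AA_k$ of norm at most $1$.

We need the testability theorem for colorings, due to Austin and Tao
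\cite{AT}, who extended \cite{AS,RS}. Consider a property of
edge-colorings of complete graphs with a fixed finite set of colors,
closed under isomorphism and under deleting nodes. For every
$\gamma>0$ there are $k$ and $\delta_0>0$ such that, if $n\ge k$ and
all but a $\delta_0$ fraction of the $k$-subsets of a coloring of
$K_n$ induce colorings with the property, then recoloring at most
$\gamma N$ edges gives a coloring with the property. By heredity, $k$
may be increased.

\begin{lemma}\label{LEM:PRODUCT}
For every hereditary property $\QQ$ and $\alpha>0$ there are $k\ge3$
and $\eta>0$ such that, if $n\ge k$ and $G\in\KK^{E_n}$ satisfies
$\beta_k(G)\le\eta$, then there is a template for $\QQ_n$ whose
orthogonal projections $p_e$ satisfy
\[
\frac1N\sum_e\tr\bigl((1-p_e)G(e)\bigr)\le\alpha.
\]
\end{lemma}

\begin{proof}
Let $\PP_n\subseteq\KK^{E_n}$ be the set of product states with the
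property $\QQ$. Put $\gamma=\alpha/5$, and take a finite $\gamma$-net
of $\KK$ in trace norm as the set of colors. Call a coloring of $K_n$
{\it admissible} if some member of $\PP_n$ is within $2\gamma$ of it
on every edge. Admissibility is preserved by isomorphisms and by
deleting nodes. Let $k\ge3$ and $\delta_0$ be given for it by the
theorem just quoted.

The function $\beta_k$ is continuous on the compact space $\KK^{E_k}$,
and its zero set is $\PP_k$. So there is an $\eta_0>0$ such that every
$F\in\KK^{E_k}$ with $\beta_k(F)\le\eta_0$ is within $\gamma$ of a
member of $\PP_k$ on every edge. Put $\eta=\delta_0\eta_0$.

Round each label of $G$ to a nearest color. Since $\beta_k(G)$ is the
average of $\beta_k$ over the induced $k$-node subgraphs, Markov's
inequality shows that all but a $\delta_0$ fraction of the $k$-subsets
induce admissible colorings. After recoloring at most $\gamma N$
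edges, the whole coloring is admissible. As $\KK$ has diameter at most
$2$, we obtain $G'\in\PP_n$ with
\[
\frac1N\sum_e\|G(e)-G'(e)\|_1\le\gamma+2\gamma+2\gamma=\alpha.
\]
The support of a product state is the tensor product of the supports,
so the supports of the $G'(e)$ form a template. Finally,
$\tr((1-p_e)G(e))\le\|G(e)-G'(e)\|_1$.
\end{proof}

\subsection{Repairing an unknown state}

Consider a simple repair $\RR$ which applies our measurement to the
set $B$ of edges meeting $Z$, where $|Z|\le s$. Let $p_e^\xi$ be the
projections of the template selected on the outcome $\xi$. Define the
{\it cost operator} of $\RR$ by
\[
C_\RR=\frac1N\sum_\xi\sum_{e\notin B}M_\xi\otimes(1-p_e^\xi),
\]
where $1-p_e^\xi$ acts on the edge $e$. Thus
\begin{equation}\label{EQ:COST}
\tr(C_\RR\rho)=\E_\xi\,\frac1N\sum_{e\notin
B}\tr\bigl((1-p_e^\xi)G_{Z,\xi}(e)\bigr).
\end{equation}
To a convex combination of simple repairs we assign the same
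combination of their cost operators. The next lemma bounds the damage
done to a state, however entangled, by this linear function of it.

\begin{lemma}\label{LEM:COST}
For every repair $\RR$ of order $s$ and every state $\rho$,
\[
d_1(\rho,\RR\rho)\le\frac{4s}n+2\sqrt{\tr(C_\RR\rho)}.
\]
\end{lemma}

\begin{proof}
The distance is convex and the square root is concave, so we may
assume that $\RR$ is simple. If a channel $\Phi$ acts only on the edge
$e$, then $\tr_e(\sigma-\Phi\sigma)=0$, whence
\begin{equation}\label{EQ:ONE}
d_1(\sigma,\Phi\sigma)\le\frac{\|\sigma-\Phi\sigma\|_1}{2N}\le\frac1N.
\end{equation}

Let $\sigma_0$ be the maximally mixed state on $B$, and let
$\sigma_\xi$ be the product state that $\RR$ prepares on $B$. Resetting
the edges of $B$ one at a time takes $\rho$ to
$\E_\xi\,\sigma_0\otimes\rho^\xi$. Resetting them again takes
$\sigma_0\otimes\rho^\xi$ to $\sigma_\xi\otimes\rho^\xi$. By
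\eqref{EQ:ONE} and convexity,
\[
d_1(\rho,\E_\xi\,\sigma_\xi\otimes\rho^\xi)\le2|B|/N\le4s/n.
\]

Now fix $\xi$, and treat the edges $e\notin B$ in turn. With
$p=p_e^\xi$, the current state $\sigma$ is replaced by
\[
\Phi\sigma=p\sigma p+\frac{p}{\tr
p}\otimes\tr_e\bigl((1-p)\sigma(1-p)\bigr).
\]
Channels on other edges do not change the marginal on $e$. Hence the
second term has trace $z_e=\tr((1-p)G_{Z,\xi}(e))$. Writing
$\sigma-p\sigma p=(1-p)\sigma+p\sigma(1-p)$ and using Cauchy--Schwarz,
we get the gentle measurement bound $\|\sigma-p\sigma
p\|_1\le2\sqrt{z_e}$ (cf.\ \cite{Win}). By \eqref{EQ:ONE}, this step
moves the state by at most $(2\sqrt{z_e}+z_e)/(2N)\le2\sqrt{z_e}/N$.
Sum over $e$, average over $\xi$, and apply Jensen's inequality and
\eqref{EQ:COST}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:REMOVAL}]
We may assume $\eps<1$. Put $\alpha=\eps^2/64$, and take $k$ and
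$\eta$ from Lemma~\ref{LEM:PRODUCT}. Take $s$ and $n_0$ from
Lemma~\ref{LEM:PIN} with $\theta=\alpha\eta$, and increase $n_0$ so
that $n_0\ge k$ and $4s/n_0\le\eps/2$. Let $n\ge n_0$.

First we let the repair depend on the state. Given $\rho$, call
$(Z,\xi)$ {\it good} if $\beta_k(G_{Z,\xi})\le\eta$.
Lemma~\ref{LEM:PIN} for $b=1-\Pi_k$ and Markov's inequality give
\begin{equation}\label{EQ:GOOD}
\Pr\bigl((Z,\xi)\text{ is not good}\bigr)\le\alpha+\beta_k(\rho)/\eta.
\end{equation}
Applied to a state supported on $\QQ_n$, this shows that a good pair
exists, and hence that $\QQ_n$ has at least one template. Fix such a
template. For an arbitrary $\rho$, select on each good pair the
template given by Lemma~\ref{LEM:PRODUCT} for $G_{Z,\xi}$, and select
the fixed template otherwise. By \eqref{EQ:COST} and \eqref{EQ:GOOD},
some value of $Z$ gives a simple repair $\RR$ with
\begin{equation}\label{EQ:EACH}
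\tr(C_\RR\rho)-\beta_k(\rho)/\eta\le2\alpha.
\end{equation}

Next we remove the dependence on $\rho$. The left side of
\eqref{EQ:EACH} is affine in $C_\RR$ and in $\rho$. The states form a
compact convex set, and the cost operators of our repairs of order $s$
form a bounded convex set, both in finite dimension. By the minimax
theorem, there is one repair $\RR_n$ of order $s$ with
\[
\tr(C_{\RR_n}\rho)\le3\alpha+\beta_k(\rho)/\eta\qquad\text{for all
}\rho.
\]
Put $\delta=\alpha\eta$. If $\beta_k(\rho)\le\delta$, then
Lemma~\ref{LEM:COST} gives
$d_1(\rho,\RR_n\rho)\le\eps/2+2\sqrt{4\alpha}=\eps$. Finally, replace
$k$ by $n_0$, which is allowed since $\beta_k\le\beta_{n_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:LOCAL}]
Put $\QQ_n=\bigcap_\phi\ker P_\phi$. For $k\ge m$, the positive
semidefinite operator $\E_\phi P_\phi$ on $\HH_k$ has kernel $\QQ_k$.
So it is at least $c_k(1-\Pi_k)$ for some $c_k>0$, and $t(P,\rho)\ge
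c_k\beta_k(\rho)$ for $n\ge k$. If $\QQ_k=0$ for some $k$, then
$t(P,\rho)\ge c_k$, and the assertion is vacuous for $\delta<c_k$.
Otherwise $\QQ$ is a hereditary property, and
Theorem~\ref{THM:REMOVAL} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:TEST}]
Let $\QQ$ be the hull. If $R\in\AA_k$ is a test for the distance
$\eps$, then $R$ vanishes on $\QQ_k$. So for $n\ge k$ every state
$\rho$ supported on $\QQ_n$ has $t(R,\rho)=0$, and must be within
$\eps$ of a member of $\SS_n$. Conversely, apply
Theorem~\ref{THM:REMOVAL} with $\eps/2$, and increase $k$ until the
condition of the corollary holds with $\eps/2$ for all $n\ge k$. Then
$R=1-\Pi_k$ is a test.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:MOVES}]
Let $d=2$, let $U$ be the unitary $|F\rangle\mapsto|\tau F\rangle$ on
$\HH_m$, and put $P=(1-U)^*(1-U)$. Let $\rho$ be the pure state with
vector $\psi=\sum_G\sqrt{\mu(G)}\,|G\rangle$. Since $(\sqrt a-\sqrt
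b)^2\le|a-b|$, we have
\[
t(P,\rho)=\E_\phi\|\psi-U_\phi\psi\|^2\le\E_\phi\|\mu-\tau_\phi\mu\|_1.
\]
Corollary~\ref{COR:LOCAL} gives a state $\sigma$ with
$d_1(\rho,\sigma)\le\eps$, supported on vectors fixed by every
$U_\phi$. Its diagonal $\nu$ is therefore invariant under every
$\tau_\phi$. Deleting the off-diagonal entries of a matrix $X_e$
preserves the condition $\tr_eX_e=0$ and does not increase the trace
norm. Hence $d_1(\mu,\nu)\le\eps$, which gives the coupling.
\end{proof}

\subsection{Entropy}

We use the standard properties of $S$: concavity, strong subadditivity
\cite{LR}, and the fact that the entropy of a mixture of $L$ states
exceeds their average entropy by at most $\log L$.

\begin{lemma}\label{LEM:ENT}
If states $\rho_n$ on $\HH_n$, for $n$ in an infinite set, converge to
the random graphon $(W_u)$, then $\limsup S(\rho_n)/N\le\int
\Ent(W_u)\,du$.
\end{lemma}

\begin{proof}
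Order $E_n$, and let $s_e$ be the conditional entropy in $\rho_n$ of
the edge $e$ given all earlier edges. Then $\sum_es_e=S(\rho_n)$. By
strong subadditivity, the restriction of $\rho_n$ to the edges inside
a set $U$ has entropy at least $\sum_{e\subseteq U}s_e$. Averaging
over $k$-sets and using concavity gives
\[
S(\rho_n)/N\le S(\rho_n^{(k)})\Big/\tbinom k2.
\]
Here $\rho_n^{(k)}$ tends to $\sigma_k=\int\omega_{W_u,k}\,du$.

Divide $[0,1]$ into $q$ equal intervals, and let $W^q$ be obtained by
averaging $(u,x,y)\mapsto W_u(x,y)$ over the resulting boxes of
$[0,1]^3$. Conditioning on the intervals containing $u,x_1,\dots,x_k$
writes $\sigma_k$ as a mixture of $q^{k+1}$ states, whose one-edge
marginals are the corresponding values of $W^q$. By subadditivity,
\[
S(\sigma_k)\le(k+1)\log q+\tbinom k2\int_{[0,1]^3}S(W^q).
\]
Let $n$, then $k$, and then $q$ tend to infinity. The lemma follows
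because $W^q\to W$ in $L^1$ and $S$ is uniformly continuous on $\KK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:COUNT}]
If $W$ has the property, then concavity gives
\[
\log\dim\QQ_n\ge S(\omega_{W,n})\ge N\Ent(W)
\]
for every $n$. For the converse, put $\rho_n=\Pi_n/\dim\QQ_n$, and
take a convergent subsequence along which $S(\rho_n)/N$ tends to its
upper limit $\lambda$. Let $(W_u)$ be its limit. Since
$\beta_k(\rho_n)=0$ for $n\ge k$, almost every $W_u$ has the property.
By Lemma~\ref{LEM:ENT}, one of these graphons has
$\Ent(W_u)\ge\lambda$. This proves the formula, and that the maximum
is attained.

Let $d=2$. Templates with nearly equal classes show that
$\lambda\ge(1-1/r)\log2$ for every positive integer $r\le r(\QQ)$. Let
$W$ attain the maximum, and let $D\subseteq[0,1]^2$ be the set where
$W$ has rank $2$. Then $\lambda\le|D|\log2$. It remains to prove that
$r(\QQ)\ge r$ if either $r=1$, or $r\ge2$ and $|D|>1-1/(r-1)$.

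Choose $x_1,\dots,x_n$ independently and uniformly. Almost surely the
supports of the $W(x_i,x_j)$ form a template. With positive
probability, at least $|D|N$ of the pairs $(x_i,x_j)$, $i<j$, lie in
$D$. By the Erd\H os--Stone theorem and heredity, we obtain templates
on $r$ arbitrarily large classes with $\C^2$ on all edges between
classes. (For $r=1$ this is immediate.) Replace the subspace on each
edge inside a class by the line through one of its unit vectors.

Fix $\ell$, and color these edges by rounding their vectors to a
finite $(1/\ell)$-net of the unit sphere. By Ramsey's theorem we may
pass to classes of size $\ell$ such that all vectors in class $i$ are
within $1/\ell$ of one unit vector $v_i^\ell$. Along a subsequence,
$v_i^\ell\to v_i$ for every $i$. Every partitioned node set of fixed
size embeds in these templates for large $\ell$, and each $\QQ_n$ is
closed. So $v_1,\dots,v_r$ witness $r(\QQ)\ge r$.
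\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:SPEC}]
Suppose that $\rho_n$ converges to $(W_u)$. For fixed $j$, the images
of $j$ independent injections $[m]\to[n]$ are disjoint with
probability $1-O(1/n)$. Hence, with $h^{\otimes j}$ placed on disjoint
node sets,
\[
\tr(\rho_n\hat h_n^{\,j})=t(h^{\otimes j},\rho_n)+O(1/n)\to\int
t(h,W_u)^j\,du.
\]
Since $\|\hat h_n\|\le\|h\|$, the spectral distribution of $\hat h_n$
in the state $\rho_n$ converges weakly to the distribution of
$t(h,W_u)$.

Let $\Lambda_n$ be the spectral projection of $\hat h_n$ for $I$.
First let $I$ be closed; we may assume $\Lambda_n\ne0$ for infinitely
many $n$. Take a convergent subsequence of
$\rho_n=\Lambda_n/\nu_n(I)$ that realizes the upper limit. Then
$t(h,W_u)\in I$ almost surely, and Lemma~\ref{LEM:ENT} gives the upper
bound.

Now let $I$ be open, let $t(h,W)\in I$, and take
$\rho_n=\omega_{W,n}$. Then $\tr(\rho_n\Lambda_n)\to1$. Measuring
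$\Lambda_n$ and forgetting the outcome does not decrease entropy, so
\[
N\Ent(W)\le S(\rho_n)\le\log2+\log\nu_n(I)+
\bigl(1-\tr(\rho_n\Lambda_n)\bigr)N\log d.
\]
This gives the lower bound.
\end{proof}

\subsection{Hypergraphs}

Theorem~\ref{THM:REMOVAL} and its three corollaries hold for
$r$-uniform hypergraphs, with $E_n$ the set of $r$-subsets of $[n]$
and $N=\binom nr$. In Lemma~\ref{LEM:PIN}, take $k>r$ and replace
$k-2$ by $k-r$ and $\binom k2$ by $\binom kr$; it remains true that
every edge inside $U$ other than $e$ meets $U\setminus e$. In
Lemma~\ref{LEM:COST}, the term $4s/n$ becomes $2rs/n$. The theorem of
Austin and Tao holds for every $r$, and the rest of the argument is
unchanged.

\end{document}
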